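\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Invariant subspaces and rational dependence]{A Nullstellensatz for joint invariant subspaces and separability of finitely generated subfields of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-commutative rational function $g$ is a rational expression in $f_1,\dots,f_r$ if and only if, on a dimension-free Zariski open set of matrix tuples $X$, every joint invariant subspace of $f_1(X),\dots,f_r(X)$ is invariant under $g(X)$. This is the rational form of a conjecture of Vol\v{c}i\v{c}. It holds in every characteristic and without homogeneity assumptions. The proof rests on an analogue of Marshall Hall's theorem: every finitely generated skew subfield of the free field is the stabilizer of a line in a finite-dimensional representation over a larger free field.

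We also show that, for polynomials evaluated at all matrix tuples, inclusion of invariant subspaces is not recursively enumerable. Hence it cannot be characterized by finite certificates.
\end{abstract}

\maketitle

\section{Introduction}

A central theme of free analysis is that algebraic relations between non-commutative polynomials can be read off from their values on matrices, provided that all sizes are allowed. The model result is Bergman's Nullstellensatz \cite[Theorem 6.3]{HM}: a polynomial $g$ lies in the left ideal generated by $f_1,\dots,f_r$ exactly when $g(X)$ annihilates the joint kernel of $f_1(X),\dots,f_r(X)$ for every matrix tuple $X$. Similar theorems describe linear spans, sums of commutators and irreducible factors; see the survey \cite{Vol}.

Much less is known about the relation ``$g$ is a function of $f_1,\dots,f_r$''. Its natural geometric counterpart is the following condition on a matrix tuple $X$:
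\begin{equation}\label{inv}
f_j(X)W\subseteq W \text{ for } j=1,\dots,r \quad\Longrightarrow\quad g(X)W\subseteq W,
\end{equation}
where $W$ runs through all linear subspaces. Vol\v{c}i\v{c} \cite[Section 3]{Vol} asked for an algebraic certificate for this inclusion of invariant subspaces. He conjectured that \eqref{inv} holds for all $X$ if and only if $g$ belongs to the unital algebra generated by $f_1,\dots,f_r$, and he proved this for $r=1$. Yan, Yang and Zhi \cite{YYZ} proved it for homogeneous $f_1,\dots,f_r$. In general the conjecture is too strong, and we claim no novelty for this fact: it would make membership in subalgebras of free algebras decidable, contrary to a theorem of Umirbaev \cite{Umi}. Two questions remain:
\begin{itemize}
\item Which algebraic relation does \eqref{inv} force when $f_1,\dots,f_r$ are arbitrary?
\item In which setting is there a certificate that is both necessary and sufficient?
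\end{itemize}

We answer both. Condition \eqref{inv} always forces $g$ to be a \emph{rational} expression in $f_1,\dots,f_r$. This becomes an equivalence once we allow the tuples at which some fixed matrix polynomial is singular to be discarded, and it then holds for arbitrary non-commutative rational functions (Theorem \ref{main}). If no tuples are discarded, then no system of finite certificates can be both necessary and sufficient (Theorem \ref{nocert}).

Theorem \ref{main} also shows that a rational function which is constant on the fibres of $(f_1,\dots,f_r)$ is a rational expression in $f_1,\dots,f_r$. An earlier result in this direction is Augat's theorem \cite{Aug} that injective free polynomial self-maps have polynomial inverses.

The work lies in producing invariant subspaces. For free groups, the corresponding task is solved by M.~Hall's theorem \cite{Hall}: a finite part of the action on the cosets of a subgroup can be completed to an action on a finite set (see also \cite{Sta}). Linear versions of this idea underlie Bergman's Nullstellensatz and go back at least to Lewin \cite{Lew69}. Closest to our Section \ref{completions} is the recent preprint \cite{FDA}, which treats finite-dimensional approximation over universal localizations of free algebras.

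In our situation the cosets are replaced by the free field, viewed as a vector space over the skew subfield $K$ generated by $f_1,\dots,f_r$. The scalars are therefore non-commutative, and the completed action has to keep every non-zero rational function invertible. In Section \ref{completions} we show that this is achieved by filling in the missing matrix entries with new free variables. The proof uses a device of Mai, Speicher and Weber \cite{MSW}, applied to linear matrices in \cite{MSY}: one differentiates a kernel relation and multiplies the result by a vector from the cokernel.

In Section \ref{subspaces} we show that a single completion separates $K$ from all other rational functions at once. Thus $K$ is the stabilizer of a line, as in Chevalley's theorem on subgroups of algebraic groups. The Nullstellensatz follows by specializing to matrices. We also obtain a formula for dimensions over $K$, and a characterization of the finitely generated skew subfields of the free field.

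\section{Generic completions and representations of the free field}\label{completions}

Let $k$ be an infinite field of any characteristic, and let $\R=k\langle x_1,\dots,x_n\rangle$ be the free algebra. We write $\F$ for the free field, that is, the universal skew field of fractions of $\R$. A \emph{subfield} of $\F$ means a skew subfield containing $k$.

A $p\times p$ matrix over $\R$ is \emph{full} if it is not the product of a $p\times(p-1)$ matrix and a $(p-1)\times p$ matrix over $\R$. It is \emph{linear} if it has the form
$$A=A_0+A_1x_1+\dots+A_nx_n,\qquad A_0,\dots,A_n\in M_p(k).$$
We use the following standard facts.
\begin{itemize}
\item[(F1)] A square matrix over $\R$ is invertible over $\F$ if and only if it is full. A homomorphism from $\R$ to a $k$-algebra which makes all full matrices invertible extends uniquely to $\F$ \cite[Section 7.5]{Cohn}.
\item[(F2)] For every square matrix $H$ over $\R$, there are an identity matrix $I$ and invertible matrices $S,S'$ over $\R$ such that $S(H\oplus I)S'$ is linear \cite[Section 5.8]{Cohn}. Every $g\in\F$ has a \emph{linear representation} $g=aA^{-1}b$, where $A$ is full and linear, $a$ is a row over $k$, and $b$ is a column over $k$ \cite{CR}.
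\item[(F3)] For every full matrix $H$, there are $N\geq1$ and $X\in M_N(k)^n$ such that $H(X)$ is invertible \cite{Ami}; see also \cite{KVV}.
\end{itemize}

Fix a subfield $K\subseteq\F$, and regard $\F$ as a right vector space over $K$. Let $V\subseteq\F$ be a finite-dimensional $K$-subspace containing $1$. We choose a basis $\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_s$ and identify $V$ with the column space $K^s$. The column that corresponds to $1$ is denoted by $e$.

Left multiplication by $x_i$ is $K$-linear, and it maps the subspace
$$V_i:=\{t\in V\mid x_it\in V\}$$
into $V$. We choose $C_i,P_i\in M_s(K)$ such that $C_i$ agrees with multiplication by $x_i$ on $V_i$, and such that $\ker P_i=V_i$.

\begin{definition}\label{completion}
Let $Y_1,\dots,Y_n$ be $s\times s$ matrices whose entries $y^{(i)}_{lm}$ are new variables. Let $\R'$ be the free algebra, and $\F'$ the free field, on the old and the new variables together. The matrices
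$$\xi_i:=C_i+Y_iP_i\in M_s(\F'),\qquad i=1,\dots,n,$$
are called the \emph{generic completion} of $V$.
\end{definition}

Here $\F$ is viewed as a subfield of $\F'$. This is justified by (F1): a full matrix over $\R$ remains full over $\R'$, as one sees by setting the new variables equal to zero.

We will compare $\xi=(\xi_1,\dots,\xi_n)$ with the true action of $x_1,\dots,x_n$ on the $(\F,\F')$-bimodule
$$\M:=\F\otimes_K\F'.$$
Every $K$-subspace of $\F$ is a direct summand. Hence $t\mapsto\sum_l\varepsilon_l\otimes t_l$ identifies the column space $(\F')^s$ with $V\otimes_K\F'\subseteq\M$. For the same reason,
\begin{equation}\label{descent}
g\otimes1\in U\otimes_K\F'\quad\Longrightarrow\quad g\in U
\end{equation}
for every $g\in\F$ and every $K$-subspace $U\subseteq\F$. The left action of $\F$ on $\M$, and that of matrices over $\F$ on $\M^p$, will be written with a dot. The kernel of $P_i$ on $(\F')^s$ is spanned by $V_i$, so that
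\begin{equation}\label{agree}
\xi_it=x_i\cdot t\qquad\text{for all $t\in(\F')^s$ with $P_it=0$}.
\end{equation}

For each new variable $y$, let $\partial_y:\R'\to\F'\otimes_k\F'$ be the $k$-linear derivation which sends $y$ to $1\otimes1$ and all other variables to $0$. The bimodule structure is given by $c(c_1\otimes c_2)c'=cc_1\otimes c_2c'$. The homomorphism
$$c\mapsto\begin{pmatrix}c&\partial_yc\\0&c\end{pmatrix}$$
into the corresponding triangular matrix algebra makes all full matrices invertible. By (F1), $\partial_y$ therefore extends to a derivation on $\F'$. Its kernel is a subfield, so it contains $\F$. We apply $\partial_y$ to matrices entrywise.

If $A$ is a linear $p\times p$ matrix, then
$$A(\xi)=A_0\otimes I_s+\sum_{i=1}^nA_i\otimes\xi_i$$
acts on block columns $u=(u_1,\dots,u_p)$, where each $u_\beta$ is a column of length $s$ over $\F'$. It also acts on block rows $v=(v_1,\dots,v_p)$. We call $v$ \emph{non-degenerate} if its blocks $v_1,\dots,v_p$ are linearly independent over $k$.

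Our goal is to show that $x_i\mapsto\xi_i$ extends to the whole free field. The first step is a criterion under which the new variables have no effect on a given vector.

\begin{proposition}\label{key}
Let $A$ be a linear $p\times p$ matrix, $u$ a block column, and $v$ a non-degenerate block row. Suppose that
\begin{equation}\label{pairing}
v\,\partial_y\big(A(\xi)\big)\,u=0\qquad\text{for every new variable $y$}.
\end{equation}
Then $A(\xi)u=A\cdot u$ in $\M^p$.
\end{proposition}

\begin{proof}
For $i=0,\dots,n$ and $\alpha=1,\dots,p$, put $t_{i,\alpha}:=\sum_\beta(A_i)_{\alpha\beta}u_\beta$. Take $y=y^{(i)}_{lm}$. Then $\partial_y\xi_j=0$ for $j\neq i$. The only non-zero row of $\partial_y\xi_i$ can be the $l$-th one, and its entries are $1\otimes(P_i)_{m1},\dots,1\otimes(P_i)_{ms}$. Thus \eqref{pairing} says that
$$\sum_{\alpha=1}^p(v_\alpha)_l\otimes(P_it_{i,\alpha})_m=0.$$
Letting $l$ vary, we obtain $\sum_\alpha v_\alpha\otimes(P_it_{i,\alpha})_m=0$. The tensor product is over $k$, and $v_1,\dots,v_p$ are linearly independent over $k$. Hence $P_it_{i,\alpha}=0$ for all $i\geq1$ and all $\alpha$. By \eqref{agree},
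$$(A(\xi)u)_\alpha=t_{0,\alpha}+\sum_{i=1}^n\xi_it_{i,\alpha}=t_{0,\alpha}+\sum_{i=1}^nx_i\cdot t_{i,\alpha}=(A\cdot u)_\alpha.\qedhere$$
\end{proof}

In the second step, non-degeneracy comes from passing to a smallest counterexample.

\begin{proposition}\label{invertible}
For every full matrix $H$ over $\R$, the matrix $H(\xi)$ is invertible over $\F'$.
\end{proposition}

\begin{proof}
By (F2) it suffices to treat linear matrices. Suppose that $A$ is full and linear, that $A(\xi)$ is not invertible, and that the size $p$ of $A$ is minimal with these properties. Since $\F'$ is a skew field, there are $u\neq0$ and $v\neq0$ with
$$A(\xi)u=0\qquad\text{and}\qquad vA(\xi)=0.$$

We claim that $v$ is non-degenerate. Otherwise we may replace $A$ by $SA$ and $v$ by $v(S^{-1}\otimes I_s)$, for a suitable $S\in\GL_p(k)$, and assume that $v_p=0$. Then $p\geq2$. The first $p-1$ rows of $A$ have rank $p-1$ over $\F$, so they contain a full $(p-1)\times(p-1)$ submatrix $B$. We have $(v_1,\dots,v_{p-1})B(\xi)=0$, and $B(\xi)$ is invertible by the minimality of $p$. This gives $v=0$, a contradiction, and the claim follows.

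Differentiating $A(\xi)u=0$ yields
$$\partial_y\big(A(\xi)\big)u+A(\xi)\,\partial_yu=0.$$
Multiplication by $v$ from the left removes the second term and leaves \eqref{pairing}. By Proposition \ref{key}, we get $A\cdot u=0$ in $\M^p$. But $A$ is invertible over $\F$, and $\M$ is a left $\F$-module. So $u=0$, which is again a contradiction.
\end{proof}

We say that $V$ is \emph{adapted} to $g\in\F$ if there is a linear representation $g=aA^{-1}b$ such that $w,x_1w,\dots,x_nw\in V$ for every entry $w$ of $A^{-1}b$. For any finitely many elements of $\F$, there is a finite-dimensional $V$ adapted to all of them, and every larger subspace is adapted as well. We can now state the main result of this section.

\begin{theorem}\label{hall}
Let $K\subseteq\F$ be a subfield, let $V\subseteq\F$ be a right $K$-subspace of finite dimension $s$ containing $1$, and let $\xi$ be its generic completion.
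\begin{itemize}
\item[(a)] There is a unique homomorphism $\rho:\F\to M_s(\F')$ of $k$-algebras with $\rho(x_i)=\xi_i$ for $i=1,\dots,n$.
\item[(b)] If $V$ is adapted to $g\in\F$, then $\rho(g)e=g\otimes1$.
\item[(c)] If $K$ is generated by $f_1,\dots,f_r$ and $V$ is adapted to these elements, then $\rho(g)e=eg$ for all $g\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{invertible} and (F1).

For (b), take $g=aA^{-1}b$ as in the definition and put $u:=(A^{-1}b)\otimes1$. Every block of $u$ is annihilated by every $P_i$. By \eqref{agree}, we have $A(\xi)u=A\cdot u=b\otimes e$, where $b\otimes e$ is the block column $(b_1e,\dots,b_pe)$. Therefore
$$\rho(g)e=(a\otimes I_s)A(\xi)^{-1}(b\otimes e)=(a\otimes I_s)u=g\otimes1.$$

For (c), note that $\{g\in\F\mid\rho(g)e=eg\}$ is a subfield. By (b) it contains each $f_j$, since $f_j\otimes1=1\otimes f_j=ef_j$.
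\end{proof}

\section{Joint invariant subspaces and rational dependence}\label{subspaces}

We now turn to values at matrices. For a full matrix $H$ over $\R$, put
$$\D(H):=\bigcup_{N\geq1}\{X\in M_N(k)^n\mid H(X)\text{ is invertible}\}.$$
Let $\R_H\subseteq\F$ be the algebra generated by $\R$ and the entries of $H^{-1}$. Its elements can be evaluated on $\D(H)$; the details are in Subsection \ref{evaluation}.

We say that a statement about the values of finitely many rational functions holds \emph{generically} if there is a full matrix $H$ such that these functions lie in $\R_H$ and the statement holds on all of $\D(H)$. It is essential that one $H$ serves for all sizes. For a fixed size, the tuples $X$ for which $f_1(X),\dots,f_r(X)$ have a non-trivial invariant subspace usually lie in a proper subvariety.

\begin{theorem}\label{main}
Let $f_1,\dots,f_r,g\in\F$, and let $K$ be the subfield generated by $f_1,\dots,f_r$. The following are equivalent.
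\begin{itemize}
\item[(i)] $g\in K$.
\item[(ii)] Generically, $g(X)$ belongs to the unital algebra generated by $f_1(X),\dots,f_r(X)$.
\item[(iii)] Generically, every joint invariant subspace of $f_1(X),\dots,f_r(X)$ is invariant under $g(X)$.
\item[(iv)] Generically, every matrix commuting with $f_1(X),\dots,f_r(X)$ commutes with $g(X)$.
\item[(v)] Generically, if $X$ and $X'$ have the same size and $f_j(X)=f_j(X')$ for all $j$, then $g(X)=g(X')$.
\end{itemize}
\end{theorem}

For polynomials we may take $H=1$ in (iii). This answers the first question of the introduction.

\begin{corollary}\label{polynomial}
Let $f_1,\dots,f_r,g\in\R$ satisfy \eqref{inv} for all matrix tuples $X$. Then $g$ belongs to the subfield of $\F$ generated by $f_1,\dots,f_r$.
\end{corollary}

The proof of Theorem \ref{main} has three parts. In Subsection \ref{stabilizers} we recover $K$ from the representation of Theorem \ref{hall}. In Subsection \ref{evaluation} we specialize this representation to matrices over $k$. The two are put together in Subsection \ref{proof}.

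\subsection{Finitely generated subfields as stabilizers}\label{stabilizers}

We keep the notation of Theorem \ref{hall}. A linear representation of $g\neq0$ is \emph{minimal} if its matrix has the smallest possible size. The next result is a converse to Theorem \ref{hall}(b).

\begin{proposition}\label{rigidity}
Let $g\neq0$, and let $g=aA^{-1}b$ be a minimal linear representation. Suppose that at least one coordinate of $\rho(g)e$ belongs to $\F$. Then $\rho(g)e=g\otimes1$, and all entries of $A^{-1}b$ belong to $V$.
\end{proposition}

\begin{proof}
The entries $z_1,\dots,z_p$ of $z:=aA^{-1}$ are linearly independent over $k$. This is well known \cite{CR}, and we recall the argument. If they were dependent, we could replace $A,b$ by $SA,Sb$ with $S\in\GL_p(k)$ and assume $z_p=0$. Then $p\geq2$, because $g\neq0$. Choose a full $(p-1)\times(p-1)$ submatrix $B$ in the first $p-1$ rows of $A$. From $zA=a$ we get $(z_1,\dots,z_{p-1})B=a'$ for a row $a'$ over $k$. Hence $g=a'B^{-1}b'$, where $b'$ consists of the first $p-1$ entries of $b$. This contradicts minimality.

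Let $\pi$ be a coordinate row with $\pi\rho(g)e\in\F$, and put
$$v:=(a\otimes\pi)A(\xi)^{-1},\qquad u:=A(\xi)^{-1}(b\otimes e).$$
The blocks of $v$ are $v_\alpha=\pi\rho(z_\alpha)$. A non-trivial $k$-linear combination of them has the form $\pi\rho(c)$ with $0\neq c\in\F$. It is non-zero because $\rho(c)$ is invertible. So $v$ is non-degenerate.

Since $\partial_y$ vanishes on $\F$, the rule for differentiating an inverse gives
$$0=\partial_y\big(\pi\rho(g)e\big)=\partial_y\big((a\otimes\pi)A(\xi)^{-1}(b\otimes e)\big)=-v\,\partial_y\big(A(\xi)\big)\,u$$
for every new variable $y$. By Proposition \ref{key}, we have $A\cdot u=A(\xi)u=b\otimes e$. Solving this equation in $\M^p$ gives $u=(A^{-1}b)\otimes1$, and so $\rho(g)e=(a\otimes I_s)u=g\otimes1$. The blocks of $u$ lie in $V\otimes_K\F'$, so the last assertion follows from \eqref{descent}.
\end{proof}

\begin{theorem}\label{chevalley}
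Let $K\neq\F$ be the subfield generated by $f_1,\dots,f_r$. Let $V$ be adapted to $f_1,\dots,f_r$ and have dimension $s\geq2$. Then
$$K=\{g\in\F\mid\rho(g)e\in e\F'\}.$$
\end{theorem}

\begin{proof}
The inclusion ``$\subseteq$'' is Theorem \ref{hall}(c). Conversely, suppose that $g\neq0$ and $\rho(g)e\in e\F'$. The second coordinate of $\rho(g)e$ is zero, so Proposition \ref{rigidity} applies. It shows that $g\otimes1\in e\F'=K\otimes_K\F'$. Now \eqref{descent} gives $g\in K$.
\end{proof}

Such a $V$ always exists. If $f_j$ has a linear representation of size $p_j$, one can take $s\leq2+(n+1)(p_1+\dots+p_r)$. In particular, $s$ does not depend on $g$.

In the examples we use Lewin's embedding \cite{Lew74} of $\F$ into the skew field of Malcev--Neumann series over the free group on $x_1,\dots,x_n$. The series supported in a given subgroup form a skew subfield.

\begin{example}
Let $n=2$, and let $K$ be generated by $x_1$ and $x_2^2$. The words $1,x_2,x_1x_2$ lie in different left cosets of the subgroup $\langle x_1,x_2^2\rangle$, so they are right linearly independent over $K$. For $V=K+x_2K$, we obtain the generic completion
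$$\xi_1=\begin{pmatrix}x_1&y\\0&y'\end{pmatrix},\qquad\xi_2=\begin{pmatrix}0&x_2^2\\1&0\end{pmatrix}.$$
Here $\xi_1e=ex_1$ and $\xi_2^2e=ex_2^2$. Adaptedness entered the proof of Theorem \ref{chevalley} only through such identities. Hence $g$ is a rational expression in $x_1$ and $x_2^2$ if and only if the lower left entry of $g(\xi_1,\xi_2)$ vanishes.
\end{example}

\subsection{Specialization to matrices}\label{evaluation}

We first recall why evaluation is well defined.

\begin{lemma}\label{ev}
For $X\in\D(H)$ of size $N$, there is a unique homomorphism $\R_H\to M_N(k)$, $g\mapsto g(X)$, with $x_i\mapsto X_i$ for all $i$.
\end{lemma}

\begin{proof}
Such a homomorphism must send $H^{-1}$ to $H(X)^{-1}$, so it is unique.

Consider expressions $aA^{-1}b$, where $a,A,b$ have entries in $\R$ and $A$ is block upper triangular with diagonal blocks $H$ or $1$. Their sums are represented by direct sums, and their products by
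$$aA^{-1}b\,a'A'^{-1}b'=\begin{pmatrix}a&0\end{pmatrix}\begin{pmatrix}A&-ba'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\b'\end{pmatrix}.$$
So they represent all elements of $\R_H$, and the value $a(X)A(X)^{-1}b(X)$ respects both operations. It remains to check that this value is zero whenever $aA^{-1}b=0$ in $\F$. In that case $\left(\begin{smallmatrix}A&b\\a&0\end{smallmatrix}\right)$ is not full, by (F1). If $A$ has size $p$, the value of this matrix at $X$ has rank at most $pN$. Since $A(X)$ already has rank $pN$, its Schur complement vanishes.
\end{proof}

By (F2), every finite subset of $\F$ is contained in some $\R_H$. The set $\D(H)$ is closed under direct sums and simultaneous similarity, and by uniqueness evaluation respects both. Moreover, $\D(H_1\oplus H_2)=\D(H_1)\cap\D(H_2)$, and the evaluations are compatible. Hence finitely many generic statements hold on a common set $\D(H)$.

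\begin{proposition}\label{specialization}
Let $K$ be generated by $f_1,\dots,f_r$, and let $V$ be adapted to these elements. Let $g_1,\dots,g_m\in\F$ be such that the columns $\rho(g_1)e,\dots,\rho(g_m)e$ are right linearly independent over $\F'$. Let $H$ be any full matrix such that $\R_H$ contains all $f_j$ and all $g_l$.

Then there are $N\geq1$, tuples $X,Z\in\D(H)$ of sizes $N$ and $sN$, and an injective linear map $T:k^N\to k^{sN}$ such that
\begin{itemize}
\item[(a)] $f_j(Z)T=Tf_j(X)$ for $j=1,\dots,r$;
\item[(b)] the matrix $\big(g_1(Z)T,\dots,g_m(Z)T\big)$ has rank $mN$.
\end{itemize}
\end{proposition}

\begin{proof}
The matrix $G:=(\rho(g_1)e,\dots,\rho(g_m)e)$ has a left inverse $G'$ over $\F'$. Choose a full matrix $H'$ over $\R'$ such that $\R'_{H'}$ contains the entries of
$$H^{-1},\qquad\xi_1,\dots,\xi_n,\qquad H(\xi)^{-1},\qquad G'.$$
Then $\R_H\subseteq\R'_{H'}$ and $\rho(\R_H)\subseteq M_s(\R'_{H'})$. By (F3) and Lemma \ref{ev}, there is a homomorphism $\ev:\R'_{H'}\to M_N(k)$ for some $N\geq1$. We apply it entrywise and put
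$$X_i:=\ev(x_i),\qquad Z_i:=\ev(\xi_i),\qquad T:=\ev(e).$$
Thus $T$ is the inclusion of the first block. Both $H(X)$ and $H(Z)$ are invertible. The uniqueness in Lemma \ref{ev} gives $g(X)=\ev(g)$ and $g(Z)=\ev(\rho(g))$ for all $g\in\R_H$.

Now (a) follows by applying $\ev$ to $\rho(f_j)e=ef_j$. The matrix in (b) is $\ev(G)$, which has the left inverse $\ev(G')$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Before giving the proof, we show that the exceptional set and the finiteness of $r$ are both needed.

\begin{example}
Take $f_1=x_1^2$, $f_2=x_1^3$ and $g=x_1=f_1^{-1}f_2$. At a nilpotent $2\times2$ Jordan block, $f_1$ and $f_2$ vanish, whereas $g$ does not preserve every line. So (i) does not imply \eqref{inv} at all tuples.
\end{example}

\begin{example}
Put $f_j=x_1^jx_2x_1^{-j}$ for $j\in\mathbb Z$. Apply the Cayley--Hamilton theorem to conjugation by $X_1$. It shows that, whenever $X_1$ is invertible, $f_{-1}(X)$ is a linear combination of the $f_j(X)$ with $j\geq0$. On the other hand, the $f_j$ form a free family in the free group. So $f_{-1}$ is not in the subgroup generated by $f_0,f_1,\dots$, and hence not in the subfield generated by them. Theorem \ref{main} thus fails for infinite families.
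\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $g\in\F$ that satisfy (ii) form a subalgebra containing $f_1,\dots,f_r$. It is closed under inverting non-zero elements, because the inverse of an invertible matrix is a polynomial in that matrix. So (i) implies (ii). Likewise, the elements that satisfy (v) form a subfield containing $f_1,\dots,f_r$, so (i) implies (v). Clearly (ii) implies (iii).

Suppose that (v) holds on $\D(H)$. Let $X\in\D(H)$, and let $B$ commute with all $f_j(X)$. Put
$$S:=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad X':=S^{-1}(X\oplus X)S.$$
Then $f_j(X')=f_j(X\oplus X)$ for all $j$. Hence $g(X')=g(X\oplus X)$, which says that $B$ commutes with $g(X)$. So (v) implies (iv).

It remains to show that (iii) and (iv) both fail if $g\notin K$. Choose $V$ as in Theorem \ref{chevalley}. By that theorem, $e$ and $\rho(g)e$ are right linearly independent. Let $H$ be any full matrix with $f_1,\dots,f_r,g\in\R_H$, and apply Proposition \ref{specialization} with $g_1=1$ and $g_2=g$.

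By (a), the range $W$ of $T$ is invariant under all $f_j(Z)$. By (b),
$$\dim\big(W+g(Z)W\big)=2\dim W>0.$$
So the condition in (iii) fails at $Z\in\D(H)$. In particular, $g(Z)T\neq Tg(X)$. Therefore the matrix $\left(\begin{smallmatrix}0&T\\0&0\end{smallmatrix}\right)$ commutes with every $f_j(Z\oplus X)$, but not with $g(Z\oplus X)$. So the condition in (iv) fails at $Z\oplus X\in\D(H)$. Since $H$ was arbitrary, the proof is complete.
\end{proof}

We close with two further consequences. The first computes dimensions over $K$ from invariant subspaces. For $K=k$, it is a form of the local-global principle for linear dependence \cite{CHSY,BK}.

\begin{corollary}
Let $K$ be generated by $f_1,\dots,f_r$, let $g_1,\dots,g_m\in\F$, and let $d$ be the dimension of $g_1K+\dots+g_mK$ over $K$. Then $d$ is the smallest real number such that, generically,
$$\dim\big(g_1(X)W+\dots+g_m(X)W\big)\leq d\dim W$$
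for all joint invariant subspaces $W$ of $f_1(X),\dots,f_r(X)$.
\end{corollary}

\begin{proof}
We may assume that $g_1,\dots,g_d$ is a basis. Write $g_l=\sum_{i\leq d}g_ic_{il}$ with $c_{il}\in K$. By Theorem \ref{main}, generically all $c_{il}(X)$ preserve every such $W$, and the inequality follows.

Conversely, choose $V$ adapted to $f_1,\dots,f_r,g_1,\dots,g_d$. By Theorem \ref{hall}(b), we have $\rho(g_i)e=g_i\otimes1$ for $i\leq d$, and these columns are right linearly independent over $\F'$. For every $H$ with all the given functions in $\R_H$, Proposition \ref{specialization} provides $Z\in\D(H)$ and an invariant subspace $W\neq0$ with $\dim\sum_{i\leq d}g_i(Z)W=d\dim W$.
\end{proof}

For the second, call $w\in\F$ a \emph{tail} of $g\neq0$ if $w$ is an entry of $A^{-1}b$ for some minimal linear representation $g=aA^{-1}b$. The following statement corresponds to the fact that a subgroup of a free group is finitely generated exactly when its core graph is finite \cite{Sta}. Finite generation in the case where $\F$ itself is finite-dimensional over $K$ is due to Derksen and Vol\v{c}i\v{c} \cite{DV}.

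\begin{corollary}
A subfield $K\subseteq\F$ is finitely generated if and only if the tails of its non-zero elements span a finite-dimensional right vector space over $K$.
\end{corollary}

\begin{proof}
Suppose that $K$ is finitely generated, and let $V$ be adapted to its generators. For $0\neq g\in K$, the coordinates of $\rho(g)e=eg$ lie in $\F$. By Proposition \ref{rigidity}, all tails of $g$ lie in $V$.

Conversely, suppose that the tails span a finite-dimensional space. Then there is a finite-dimensional $V$ which contains $1$, every tail $w$, and all products $x_iw$. Let $K_0\subseteq K$ be the subfield generated by the entries of the matrices $C_i$ and $P_i$. Given $0\neq g\in K$ with minimal representation $aA^{-1}b$ of size $p$, consider the linear system
$$A(C_1,\dots,C_n)u=b\otimes e,\qquad P_iu_\beta=0\quad\text{for all }i,\beta.$$
Its solutions in $(K^s)^p=V^p$ satisfy $Au=b$ in $\F^p$. So $u=A^{-1}b$ is its only solution over $K$. The coefficients of the system lie in $K_0$, so it also has a solution over $K_0$. Hence all coordinates of $u$ lie in $K_0$. The first coordinate of $\sum_\beta a_\beta u_\beta$ is $g$, and we conclude that $K=K_0$.
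\end{proof}

\appendix

\section{Polynomials and the non-existence of certificates}

Corollary \ref{polynomial} gives a necessary condition for \eqref{inv} to hold at all matrix tuples, and membership in the algebra generated by $f_1,\dots,f_r$ is a sufficient one. We show here that no condition with finite, algorithmically checkable certificates is both necessary and sufficient. The encoding is of the kind used by Mihailova \cite{Mih} and Umirbaev \cite{Umi}.

\begin{theorem}\label{nocert}
There are $n$ and $f_1,\dots,f_r\in\mathbb Z\langle x_1,\dots,x_n\rangle$ for which the following set is not recursively enumerable: the set of all $g\in\mathbb Z\langle x_1,\dots,x_n\rangle$ that satisfy \eqref{inv} for every matrix tuple $X$ over $k$.
\end{theorem}

\begin{proof}
By a theorem of Slobodskoi, in the form given in \cite[Section 2]{BW}, there is a finitely presented group $\Gamma$ for which it is undecidable whether a word is trivial in every finite quotient. Let $L$ be the set of words with this property. The complement of $L$ is recursively enumerable, so $L$ is not. By Malcev's theorem, finitely generated linear groups are residually finite. Hence a word lies in $L$ if and only if it acts trivially in every finite-dimensional representation of $\Gamma$ over $k$.

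After adding the inverses of the generators, we may present $\Gamma$ as a monoid, with generators $a_1,\dots,a_m$ and relations $t_1=\dots=t_q=1$. In the free algebra on $a_1,\dots,a_m,z$, let $f_1,\dots,f_r$ be the polynomials
$$a_i,\qquad a_iz-za_i,\qquad(t_l-1)z\qquad(1\leq i\leq m,\ 1\leq l\leq q).$$
For a word $w$ in $a_1,\dots,a_m$, put $g_w:=(w-1)z$.

Let the variables act on $k^N$, and let $W$ be invariant under $f_1,\dots,f_r$. Then the $a_i$ act on $W$ and on $k^N/W$, and $z$ induces a map $W\to k^N/W$ which intertwines these actions. Its image $U$ is invariant under the $a_i$, and each $t_l$ acts on $U$ as the identity. So $U$ is a representation of $\Gamma$. Moreover, $g_w$ preserves $W$ if and only if $w$ acts trivially on $U$.

Every finite-dimensional representation $U$ arises in this way: let the $a_i$ act diagonally on $U\oplus U$, put $z(u,u')=(0,u)$, and take $W=U\oplus0$. Consequently $g_w$ satisfies \eqref{inv} at all tuples if and only if $w\in L$.
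\end{proof}

\begin{thebibliography}{CHSY03}

\bibitem[Ami66]{Ami} S.~A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra \textbf{3} (1966), 304--359.

\bibitem[Aug19]{Aug} M.~Augat, \emph{The free Grothendieck theorem}, Proc. London Math. Soc. \textbf{118} (2019), 787--825.

\bibitem[BK13]{BK} M.~Bre\v{s}ar and I.~Klep, \emph{A local-global principle for linear dependence of noncommutative polynomials}, Israel J. Math. \textbf{193} (2013), 71--82.

\bibitem[BW15]{BW} M.~R. Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem[CHSY03]{CHSY} J.~F. Camino, J.~W. Helton, R.~E. Skelton, and J.~Ye, \emph{Matrix inequalities: a symbolic procedure to determine convexity automatically}, Integral Equations Operator Theory \textbf{46} (2003), 399--454.

\bibitem[Coh06]{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

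\bibitem[CR99]{CR} P.~M. Cohn and C.~Reutenauer, \emph{On the construction of the free field}, Internat. J. Algebra Comput. \textbf{9} (1999), 307--323.

\bibitem[DV25]{DV} H.~Derksen and J.~Vol\v{c}i\v{c}, \emph{Invariants of finite groups acting on (free) skew fields}, arXiv:2512.03223.

\bibitem[FDA26]{FDA} \emph{Finite-dimensional approximation over universal localizations of free algebras, with applications to subspace configurations}, preprint, arXiv:2612.46277.

\bibitem[Hal49]{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[HM04]{HM} J.~W. Helton and S.~McCullough, \emph{A Positivstellensatz for non-commutative polynomials}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3721--3737.

\bibitem[KVV12]{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Noncommutative rational functions, their difference-differential calculus and realizations}, Multidimens. Syst. Signal Process. \textbf{23} (2012), 49--77.

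\bibitem[Lew69]{Lew69} J.~Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem[Lew74]{Lew74} J.~Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

\bibitem[Mih58]{Mih} K.~A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem[MSW17]{MSW} T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

\bibitem[MSY23]{MSY} T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023), 110016.

\bibitem[Sta83]{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

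\bibitem[Umi93]{Umi} U.~U. Umirbaev, \emph{Some algorithmic questions concerning associative algebras}, Algebra and Logic \textbf{32} (1993), 244--255.

\bibitem[Vol24]{Vol} J.~Vol\v{c}i\v{c}, \emph{Dimension-free matricial Nullstellens\"atze for noncommutative polynomials}, arXiv:2403.06270.

\bibitem[YYZ26]{YYZ} S.~Yan, J.~Yang, and L.~Zhi, \emph{A homogeneous Nullstellensatz for joint invariant subspaces}, arXiv:2602.22233.

\end{thebibliography}

\end{document}
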